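\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[all]{xy}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{conv}[thm]{Convention}

\newcommand{\co}{\colon\thinspace}
\newcommand{\mb}[1]{\mathbb{#1}}
\newcommand{\tmf}{\mathrm{tmf}}
\newcommand{\Einf}{\mathcal{E}_\infty}
\newcommand{\St}{\mathcal{A}}
\newcommand{\mm}{/\!/}
\newcommand{\pow}[1]{[\![#1]\!]}

\title{A cellular construction of the Lawson--Naumann square
for topological modular forms at the prime $2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lawson and Naumann realized a classical square of modules over the
Steenrod algebra by $\Einf$-maps between the $2$-local spectra $\tmf$,
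$\tmf_1(3)$, $ko$ and $ku$. We give a short proof of their theorem.
After $K(1)$-localization, the map $\tmf_1(3)\to ku$ is the quotient by
one element, and the two maps out of $\tmf$ are found by lifting two
cells. The square commutes by construction, and no cohomology of
$\theta$-algebras has to be computed.
\end{abstract}

\section{Introduction}\label{sec:intro}

Calculations of the algebraic $K$-theory of a ring spectrum often proceed
by comparison with a ring spectrum that is better understood. Products
and power operations can be carried along such a comparison when it is
made by an $\Einf$-map. For topological modular forms at the prime $2$,
the natural objects of comparison are $ko$, $ku$, and the following form
of $\mathrm{BP}\langle 2\rangle$.

\begin{thm}[{\cite[Theorem 1.1 and Section 8]{LN12}}]\label{thm:R}
There is a complex oriented $\Einf$-ring spectrum $\tmf_1(3)_{(2)}$ with
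homotopy ring $\mb Z_{(2)}[A,B]$, where $|A|=2$ and $|B|=6$, whose formal
group law is that of the curve
\begin{equation}\label{eq:curve}
y^2+Axy+By=x^3
\end{equation}
in the coordinate $z=-x/y$.
\end{thm}

This is the universal curve with $\Gamma_1(3)$-structure. Forgetting the
level structure amounts to the formulas
\begin{equation}\label{eq:forms}
c_4=A^4-24AB,\qquad c_6=-A^6+36A^3B-216B^2.
\end{equation}
The discriminant is $\Delta=B^3(A^3-27B)$, so there are two cusps, and
$B=0$ is the ramified one.

Write $\St(n)=\langle Sq^1,\dots,Sq^{2^n}\rangle$ and
$E(n)=\Lambda(Q_0,\dots,Q_n)$ for the usual subalgebras of the mod-$2$
Steenrod algebra $\St^*$. Let $\beta\in\pi_2ku$ be the Bott class, with
sign chosen so that the standard formal group law of $ku$ is
$z+z'-\beta zz'$. Our purpose is to reprove the main theorem of
\cite{LN14}.

\begin{thm}[Lawson--Naumann]\label{thm:main}
There is a commutative square of connective $\Einf$-ring spectra
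\begin{equation}\label{eq:square}
\xymatrix{
\tmf_{(2)}\ar[r]^{c}\ar[d]_{o} & ko_{(2)}\ar[d]^{\iota}\\
\tmf_1(3)_{(2)}\ar[r]^-{\tilde c} & ku_{(2)},}
\end{equation}
where $\iota$ is complexification, with the following properties.
\begin{enumerate}[i)]
\item The orientation $o$ corresponds to forgetting the level structure,
$c$ to the cusp, and $\tilde c$ to the ramified cusp. Explicitly, on
rational homotopy $o$ is given by \eqref{eq:forms}, the map $c$ evaluates
modular forms on $y^2+\beta xy=x^3$, and $\tilde c$ sends $(A,B)$ to
$(\beta,0)$.
\item The mod-$2$ cohomology of \eqref{eq:square} is the square of
canonical projections
\[
\xymatrix{
\St^*\mm\St(2) & \St^*\mm\St(1)\ar[l]\\
\St^*\mm E(2)\ar[u] & \St^*\mm E(1).\ar[l]\ar[u]}
\]
\item For the complex orientation of Theorem~\ref{thm:R}, the Hazewinkel
generators satisfy $\tilde c(v_1)=v_1$ and $\tilde c(v_2)=0$.
\item The maps
\[
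\Sigma^6\tmf_1(3)_{(2)}\xrightarrow{\ v_2\ }\tmf_1(3)_{(2)}
\xrightarrow{\ \tilde c\ }ku_{(2)}
\]
form a cofiber sequence of $\tmf_1(3)_{(2)}$-modules.
\end{enumerate}
\end{thm}

The proof in \cite{LN14} first builds a square of $\psi$-$\theta$-algebras
from trivialized elliptic curves and their canonical subgroups. It
realizes $c$ by means of the Hopkins--Laures cell decomposition of
$L_{K(1)}\tmf$, obtains the other maps and the commutativity from
Goerss--Hopkins obstruction theory, and then rectifies a cube of rational
spectra. Hill and Lawson \cite{HL} later generalized the square by
constructing a sheaf of $\Einf$-rings on the log-\'etale site of the
moduli of elliptic curves. Davies and Linskens \cite{DL} approach the cusp
through a Tate curve in spectral algebraic geometry. These constructions
give much more than Theorem~\ref{thm:main} and require correspondingly
more work. We use neither.

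Our argument retains the fracture squares and the $K(2)$-local map of
\cite{LN14}. Its $K(1)$-local part consists of three observations.
\begin{itemize}
\item There is a single obstruction to the existence of $o$. It vanishes
because a Laurent series $x\in\mb F_2(\!(b^{-1})\!)$ is a polynomial in
$b$ whenever $x^2-x$ is.
\item The quotient by a $\theta$-stable principal ideal is an
$\Einf$-ring. This produces $\tilde c$.
\item \emph{Every} $\Einf$-map $\tmf\to ku$ lifts to $ko$, essentially
because $\pi_{-1}KO$ and $\pi_{-2}KO$ vanish. We define $c$ as a lift of
$\tilde c\circ o$, and no commutativity remains to be checked.
\end{itemize}

Section~\ref{sec:background} states the results we quote. All of them
also underlie the original proof. Obstruction theory enters only through
the existence of $\tmf$ and $\tmf_1(3)$ and through the
Goerss--Hopkins--Miller theorem. As in \cite{LN14}, the cohomology of
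$\tmf$, $ko$ and $ku$ is taken as known. The maps are built in
Section~\ref{sec:maps}, the cohomology of $\tmf_1(3)$ is found in
Section~\ref{sec:cohomology}, and Section~\ref{sec:proof} finishes the
proof.

\begin{conv}
From now on spectra are $2$-local, and $R=\tmf_1(3)$. We write $K$ and
$KO$ for the $2$-complete periodic theories $L_{K(1)}ku$ and
$L_{K(1)}ko$, and $K^\vee_*Z=\pi_*L_{K(1)}(K\wedge Z)$. Limits and colimits
are homotopy limits and colimits. Lifts of $\Einf$-maps are $\Einf$-maps,
and are lifts up to a homotopy through $\Einf$-maps. The cofiber of a map
of spectra $W\to W'$ is written $W'/W$.
\end{conv}

\section{The localizations of $\tmf$ and $\tmf_1(3)$}\label{sec:background}

Put
\[
X=L_{K(1)}\tmf,\qquad Y=L_{K(1)}R,\qquad Y'=L_{K(1)}L_{K(2)}R,
\qquad b=B/A^3.
\]
The homotopy groups of the localizations of $R$ are given by algebraic
localization and completion \cite[Remarks 3.5 and 3.6]{LN12}. They vanish
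in odd degrees, and
\begin{equation}\label{eq:series}
\pi_{2k}Y'=\Big\{A^k\sum_{n\in\mb Z}\alpha_nb^n\ \Big|\
\alpha_n\in\mb Z_2,\ \alpha_n\to0\text{ as }n\to+\infty\Big\}.
\end{equation}
The groups $\pi_{2k}Y$ and $\pi_{2k}L_{K(2)}R$ embed in this one, as the
series supported on $n\ge0$ and on $3n\le k$ respectively. In particular
$\pi_0Y=\mb Z_2[b]^\wedge_2$, while $\pi_0Y'$ is a discrete valuation ring
with uniformizer $2$ and residue field $\mb F_2(\!(b^{-1})\!)$.

Rationally, $\pi_*\tmf\otimes\mb Q=\mb Q[c_4,c_6]$.

By a \emph{Lubin--Tate spectrum} we mean an even-periodic $\Einf$-ring
whose formal group is a universal deformation of a formal group of finite
height over a finite field.

\begin{thm}[{Goerss--Hopkins--Miller \cite[Section 7]{GH}}]\label{thm:ghm}
Each such universal deformation comes from a Lubin--Tate spectrum. Given
two Lubin--Tate spectra, any isomorphism between their pairs
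$(\pi_0,\text{formal group})$ is induced by an $\Einf$-equivalence, unique
up to contractible choice.
\end{thm}

Let $E$ be the Lubin--Tate spectrum of the curve $y^2+y=x^3$ over
$\mb F_4$. Then $\pi_*E=W(\mb F_4)\pow{a}[u^{\pm1}]$, and the universal
deformation is \eqref{eq:curve} with $A=au$ and $B=u^3$. Let $G_{48}$ be
the automorphism group of the curve over $\mb F_4$, extended by the Galois
group. Let $S_3\subset G_{48}$ be generated by the Galois group and
$(x,y)\mapsto(\omega x,y)$, for $\omega$ a primitive cube root of unity.
The constructions of $\tmf$ \cite{Beh} and of $R$
\cite[Sections 4 and 8]{LN12} provide $\Einf$-equivalences
\begin{equation}\label{eq:k2}
L_{K(2)}\tmf\simeq E^{hG_{48}},\qquad L_{K(2)}R\simeq E^{hS_3}.
\end{equation}
The resulting map $\tmf\to E$ evaluates modular forms on the universal
deformation. The map $\pi_*L_{K(2)}R\to\pi_*E$ is the injection with
$A\mapsto au$ and $B\mapsto u^3$.

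For a $K(1)$-local $\Einf$-ring $Z$, the ring $\pi_0Z$ is naturally a
$\theta$-algebra \cite{Hop}. That is, it has an operation $\theta$ with
$\theta(1)=0$ and
\begin{equation}\label{eq:theta}
\begin{split}
\theta(x+y)&=\theta(x)+\theta(y)-xy,\\
\theta(xy)&=x^2\theta(y)+y^2\theta(x)+2\theta(x)\theta(y),
\end{split}
\end{equation}
so that $\psi(x)=x^2+2\theta(x)$ is a ring endomorphism. Let $\mb P$ be
the free $K(1)$-local $\Einf$-ring functor.

\begin{thm}[{McClure \cite[Chapter IX]{BMMS}; see also \cite{Hop}}]
\label{thm:free}
If $t\in\pi_0\mb PS^0$ is the generator, then
$K^\vee_*\mb PS^0=K_*[t,\theta t,\theta^2t,\dots]^\wedge_2$. Equivalently,
$\mb PS^0$ is the $K(1)$-local wedge of spheres indexed by the monomials
in the classes $\theta^it$.
\end{thm}

For $\alpha\in\pi_{n-1}Z$, let $Z\cup_\alpha e^n$ be the pushout of
$Z\xleftarrow{\alpha}\mb PS^{n-1}\xrightarrow{0}L_{K(1)}\mb S$ in
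$K(1)$-local $\Einf$-rings. A map out of it consists of a map out of $Z$
and a nullhomotopy of the image of $\alpha$. Let $\zeta$ be the standard
generator of $\pi_{-1}L_{K(1)}\mb S$, and let
$T=L_{K(1)}\mb S\cup_\zeta e^0$. This receives a map from the ordinary
mapping cone $C\zeta$.

\begin{thm}[{Hopkins \cite{Hop}, Laures \cite{Lau}}]\label{thm:cells}
\mbox{}
\begin{enumerate}[i)]
\item There is an $\Einf$-equivalence $X\simeq T\cup_\alpha e^1$ for some
$\alpha\in\pi_0T$.
\item There are classes $w\in K^\vee_0C\zeta$ and $f\in\pi_0T$ such that
$w$ projects to $1$ on the attached cell, and the Hurewicz image of $f$ in
$K^\vee_0T$ is $\psi(w)-w$.
\item The ring $\pi_0X$ is the ring $\mb Z_2[j^{-1}]^\wedge_2$ of $2$-adic
modular functions, where $j^{-1}c_4^3=\Delta$ in $\pi_*X\otimes\mb Q$.
The operation $\psi$ acts on $q$-expansions by $q\mapsto q^2$.
\end{enumerate}
\end{thm}

Culver and VanKoughnett \cite[Sections 3 and 5]{CV} give a detailed
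account, which also fills gaps in the original calculation of $\pi_*T$.
Our $w$ is called $b$ in these references. We will not need to know the
attaching map $\alpha$.

Finally, with mod-$2$ coefficients,
\begin{equation}\label{eq:known}
H^*ku\cong\St^*\mm E(1),\quad H^*ko\cong\St^*\mm\St(1),\quad
H^*\tmf\cong\St^*\mm\St(2).
\end{equation}
The first two are classical \cite[Part III, Section 16]{Ada}. The third is
due to Hopkins and Mahowald \cite[Theorem 9.2]{HM}; see
\cite[Section 21]{Rez} and \cite{Mat}. It serves only to name the upper
left corner in Theorem~\ref{thm:main}~ii). Mathew's proof of it passes
through $\tmf_1(3)$, but this causes no circularity, because
Sections~\ref{sec:maps} and~\ref{sec:cohomology} do not use
\eqref{eq:known}.

\section{Construction of the maps}\label{sec:maps}

\subsection{The $K(2)$-local map}

Following \cite[Section 3.1]{LN14}, we use \eqref{eq:k2} and restriction
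to a subgroup to define
\[
\varphi\co\tmf\to E^{hG_{48}}\to E^{hS_3}\simeq L_{K(2)}R.
\]
On rational homotopy $\varphi$ is given by \eqref{eq:forms}, since this
holds after mapping to $E$. Let $\varphi'\co X\to Y'$ be its
$K(1)$-localization. As $\pi_*Y'$ is torsion-free, the relation
$j^{-1}c_4^3=\Delta$ gives
\begin{equation}\label{eq:j}
\varphi'(j^{-1})=\frac{b^3(1-27b)}{(1-24b)^3}.
\end{equation}
This element belongs to the $2$-adically complete subring $\pi_0Y$.
Therefore
\begin{equation}\label{eq:contained}
\varphi'(\pi_0X)\subseteq\pi_0Y.
\end{equation}

\subsection{The $K(1)$-local maps}

In this subsection all $\Einf$-rings, wedges and smash products are
$K(1)$-local.

\begin{lem}\label{lem:lift}
Let $W\to W'$ and $g\co X\to W'$ be $\Einf$-maps, and suppose that
$\pi_1(W'/W)=0$. If $g|_T$ lifts to $W$, then so does $g$. If also
$\pi_0(W'/W)=0$, then $g$ always lifts.
\end{lem}

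\begin{proof}
Suppose that a map $Z\cup_\alpha e^n\to W'$ has been lifted on $Z$. We then
have a map $S^{n-1}\to W$ and a nullhomotopy of it in $W'$. Together they
define a class in $\pi_n(W'/W)$. This class vanishes exactly when the
nullhomotopy lifts to $W$, that is, when the lift extends over the cell.
By Theorem~\ref{thm:cells}~i), it remains to apply this with $n=0$ and
$n=1$.
\end{proof}

\begin{prop}\label{prop:real}
Every $\Einf$-map $X\to K$ lifts to $KO$.
\end{prop}

\begin{proof}
The cofiber sequence $\Sigma KO\xrightarrow{\eta}KO\to K$ shows that
$K/KO\simeq\Sigma^2KO$. Since $\pi_{-2}KO=\pi_{-1}KO=0$,
Lemma~\ref{lem:lift} applies.
\end{proof}

\begin{prop}\label{prop:ordinary}
The map $\varphi'\co X\to Y'$ lifts to an $\Einf$-map $o_1\co X\to Y$.
\end{prop}

\begin{proof}
By \eqref{eq:series} we have $\pi_1(Y'/Y)=0$, so it suffices to lift
$\varphi'|_T$. As $\pi_{-1}Y=0$, there is some $\Einf$-map
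$\sigma\co T\to Y$. The maps $\varphi'|_T$ and $\sigma$ give two
nullhomotopies of $\zeta$ in $Y'$. Let $x\in\pi_0Y'$ be their difference.
We will show that $x\in\pi_0Y$; changing the nullhomotopy that defines
$\sigma$ by $x$ then gives the lift.

Let $h\co\pi_0Y'\to K^\vee_0Y'$ be the Hurewicz map, a map of nonzero
$\theta$-algebras. It is injective. Indeed, every nonzero ideal of
$\pi_0Y'$ contains a power of $2$, and the formula
$\theta(2^k)=2^{k-1}(1-2^k)$ shows that $2$ is not nilpotent in a nonzero
$\theta$-algebra.

On $C\zeta$, the maps $\varphi'$ and $\sigma$ differ by the composite
$C\zeta\to S^0\xrightarrow{x}Y'$. Hence $\varphi'(w)-\sigma(w)=h(x)$.
Applying $\psi-1$, and using Theorem~\ref{thm:cells}~ii) and the
injectivity of $h$, we get
\[
\psi(x)-x=\varphi'(f)-\sigma(f).
\]
The right side lies in $\pi_0Y$ by \eqref{eq:contained}. It is therefore
enough to show that $\psi-1$ is injective on
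\[
\pi_0Y'/\pi_0Y\cong b^{-1}\mb Z_2\pow{b^{-1}}.
\]
This group is torsion-free and $2$-adically separated, so we may check
injectivity modulo $2$. There the map is $r\mapsto r^2-r$ on
$b^{-1}\mb F_2\pow{b^{-1}}$, which preserves the term of lowest order in
$b^{-1}$.
\end{proof}

The map to $K$ will come from a general fact about quotients. The cell
attached in its proof is modeled on the $1$-cell in Hopkins' presentation
of $X$ \cite{Hop}.

\begin{lem}\label{lem:quotient}
Let $Z$ be a $K(1)$-local $\Einf$-ring with torsion-free homotopy groups,
and let $x\in\pi_0Z$ satisfy $\theta(x)\in(x)$. Then the $Z$-module map
$Z\to Z/x$ to the cofiber of multiplication by $x$ is the unit of an
$\Einf$-$Z$-algebra.
\end{lem}

\begin{proof}
Write $\theta(x)=rx$. By Theorem~\ref{thm:free}, the free $Z$-algebra
$Z\{t\}=Z\wedge\mb PS^0$ has homotopy ring
$(\pi_*Z)[t,\theta t,\dots]^\wedge_2$. Put $s=\theta t-rt$. Induction using
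\eqref{eq:theta} shows that
\[
\theta^ns\in\theta^{n+1}t+(\pi_0Z)[t,\theta t,\dots,\theta^nt].
\]
Thus $t,s,\theta s,\theta^2s,\dots$ is another system of polynomial
generators, and $Z\{t\}$ is a free module on $1,t,t^2,\dots$ over the free
algebra $Z\{s\}$. It follows that
\[
U:=Z\{t\}\cup_se^1=Z\{t\}\wedge_{Z\{s\}}Z\simeq\bigvee_{n\ge0}Z\cdot t^n.
\]
The $Z$-algebra maps $Z\{t\}\to Z$ given by $t\mapsto x$ and $t\mapsto0$
both kill $s$, so they extend to maps $e_x,e_0\co U\to Z$. By the displayed
splitting, $e_0$ identifies $Z$ with $U/t$ as a $U$-module. The
$\Einf$-pushout of $Z\xleftarrow{e_x}U\xrightarrow{e_0}Z$ is therefore
$Z\wedge_UU/t\simeq Z/x$, as a module under the left copy of $Z$.
\end{proof}

\begin{prop}\label{prop:cusp}
There is an $\Einf$-map $Y\to K$ with $A\mapsto\beta$ and $B\mapsto0$.
\end{prop}

\begin{proof}
We first show that $\theta(b)\in(b)$. We have $j^{-1}=q+O(q^2)$, so the
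ideal $(j^{-1})\subset\pi_0X$ consists of the functions whose $q$-expansion
has constant term zero. By Theorem~\ref{thm:cells}~iii) it contains
$\psi(j^{-1})$. Let $\epsilon\co\pi_0Y\to\mb Z_2$ be evaluation at $b=0$.
By \eqref{eq:j} the map $\epsilon o_1$ kills $j^{-1}$, and hence also
$\psi(j^{-1})$. Since $o_1$ commutes with $\psi$, the number
$\lambda=\epsilon\psi(b)$ satisfies
\[
\lambda^3(1-27\lambda)=0.
\]
But $\lambda=2\epsilon\theta(b)$ is even. Thus $\lambda=0$, and
$\theta(b)\in\ker\epsilon=(b)$.

Lemma~\ref{lem:quotient} now makes $Y/b$ an $\Einf$-$Y$-algebra, with
homotopy ring $\mb Z_2[A^{\pm1}]$. Its formal group law is that of
$y^2+Axy=x^3$, namely $z+z'-Azz'$. So $Y/b$ and $K$ are both Lubin--Tate
spectra for the multiplicative group over $\mb F_2$.
Theorem~\ref{thm:ghm} gives an $\Einf$-equivalence $Y/b\simeq K$ matching
the degree-zero coordinates $Az$ and $\beta z$. Restricting to
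$\mb{CP}^1$ shows that it sends $A$ to $\beta$.
\end{proof}

\subsection{Chromatic gluing}

Let $\widehat R$ be the connective cover of $Y\times_{Y'}L_{K(2)}R$. For
$k\ge0$, the subgroups $\pi_{2k}Y$ and $\pi_{2k}L_{K(2)}R$ span the group
\eqref{eq:series}. Their intersection consists of the series supported on
$0\le3n\le k$. By the Mayer--Vietoris sequence, the map $R\to\widehat R$
therefore induces the inclusion
\[
\mb Z_{(2)}[A,B]\subset\mb Z_2[A,B]
\]
on homotopy groups.

The map $\varphi$, the lift $o_1$ of Proposition~\ref{prop:ordinary}, and
the homotopy that comes with this lift define a map from $\tmf$ to the
pullback. As $\tmf$ is connective, we obtain an $\Einf$-map
\begin{equation}\label{eq:ohat}
\hat o\co\tmf\to\widehat R.
\end{equation}
It is given rationally by \eqref{eq:forms}, because $\pi_*\widehat R$
injects into $\pi_*L_{K(2)}R$.

\subsection{The rational lifts}

It remains to remove the completions. As in \cite[Section 3.4]{LN14}, this
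rests on the fact that $\tmf$ and $R$ are rationally free.

\begin{lem}\label{lem:rational}
Let $W\to W'$ and $g\co Z\to W'$ be $\Einf$-maps. Suppose that $W'/W$ is
rational, and that $\pi_*Z\otimes\mb Q$ is a polynomial algebra on classes
$x_i$ of even degree. If each $g(x_i)$ lifts to $\pi_*W\otimes\mb Q$, then
$g$ lifts to $W$.
\end{lem}

\begin{proof}
The first hypothesis gives $W\simeq W'\times_{W'_{\mb Q}}W_{\mb Q}$, so it
suffices to lift $Z_{\mb Q}\to W'_{\mb Q}$ to $W_{\mb Q}$. This is possible
because $Z_{\mb Q}$ is the free rational $\Einf$-ring on the $x_i$.
\end{proof}

Write $\widehat{ku}$ and $\widehat{ko}$ for the connective covers of $K$
and $KO$. These are the $2$-completions of $ku$ and $ko$. Since
$\mb Z_2/\mb Z_{(2)}$ is a rational vector space, the spectra
$\widehat R/R$, $\widehat{ku}/ku$ and $\widehat{ko}/ko$ are rational, with
homotopy in even degrees.

\begin{prop}\label{prop:twomaps}
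There are $\Einf$-maps $o\co\tmf\to R$ and $\tilde c\co R\to ku$ such that
$o$ is given rationally by \eqref{eq:forms}, $\tilde c(A)=\beta$, and
$\tilde c(B)=0$.
\end{prop}

\begin{proof}
The polynomials \eqref{eq:forms} lie in $\pi_*R$, so
Lemma~\ref{lem:rational} lifts \eqref{eq:ohat} to $R$. The composite
$R\to Y\to K$ from Proposition~\ref{prop:cusp} factors through
$\widehat{ku}$. It sends $A$ and $B$ into $\pi_*ku$, so the same lemma
lifts it to $ku$.
\end{proof}

\begin{prop}\label{prop:ko}
Every $\Einf$-map $g\co\tmf\to ku$ lifts along $\iota\co ko\to ku$.
\end{prop}

\begin{proof}
By Proposition~\ref{prop:real}, the map $L_{K(1)}g$ lifts to $KO$. As
$\tmf$ is connective, $g$ then lifts to
$W'=ku\times_{\widehat{ku}}\widehat{ko}$. The map $ko\to W'$ is a map over
$ku$, and on fibers over $ku$ it is the completion
$\Sigma ko\to\Sigma\widehat{ko}$. Hence
$W'/ko\simeq\Sigma(\widehat{ko}/ko)$ is rational, with homotopy in odd
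degrees. The images of $c_4$ and $c_6$ therefore lift to
$\pi_*ko\otimes\mb Q$, and Lemma~\ref{lem:rational} applies.
\end{proof}

\section{The cohomology of $\tmf_1(3)$}\label{sec:cohomology}

We begin with a calculation that also appears in
\cite[Proposition 8.2]{LN12}.

\begin{lem}\label{lem:hazewinkel}
The map $BP\to MU_{(2)}\to R$ given by the orientation of
Theorem~\ref{thm:R} sends the Hazewinkel generators $v_1$ and $v_2$ to $A$
and $B$.
\end{lem}

\begin{proof}
On the curve \eqref{eq:curve} we have $-1/y=z^3+O(z^4)$, and the invariant
differential is
\[
\frac{dz}{1-Az+2B/y}=\big(1+Az+A^2z^2+(A^3+2B)z^3+\cdots\big)\,dz.
\]
The coefficients of $z^2$ and $z^4$ in the logarithm are thus $\ell_1=A/2$
and $\ell_2=(A^3+2B)/4$. So $v_1=2\ell_1=A$ and
$v_2=2\ell_2-\ell_1v_1^2=B$.
\end{proof}

The next argument is a version, for $R$-modules, of the classical
calculation for quotients of bordism spectra; compare \cite{BM}. Put
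$H=H\mb F_2$.

\begin{prop}\label{prop:cohomology}
There is an isomorphism of $\St^*$-modules $H^*R\cong\St^*\mm E(2)$.
\end{prop}

\begin{proof}
The sequence $2,A,B$ is regular in $\pi_*R$ with quotient $\mb F_2$, so
\[
H\simeq R/2\wedge_RR/A\wedge_RR/B.
\]
The mod-$2$ Hurewicz map of $BP$ is zero in positive degrees. By
Lemma~\ref{lem:hazewinkel}, the elements $2$, $A$ and $B$ therefore vanish
in $\pi_*(H\wedge R)$. After base change to $H\wedge R$ the three cofibers
split, and
\[
H\wedge H\simeq H\wedge R\wedge(S^0\vee S^1)\wedge(S^0\vee S^3)
\wedge(S^0\vee S^7),
\]
with $H\wedge R\to H\wedge H$ the inclusion of the bottom summand. Thus
$\St^*\to H^*R$ is onto, and $H^*R$ has Poincar\'e series
\[
\frac{\prod_{i\ge1}(1-t^{2^i-1})^{-1}}{(1+t)(1+t^3)(1+t^7)}
=\frac{\prod_{i\ge4}(1-t^{2^i-1})^{-1}}{(1-t^2)(1-t^6)(1-t^{14})}.
\]
There are no terms in degrees $1$, $3$ or $7$, so $Q_0$, $Q_1$ and $Q_2$
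kill the generator. We obtain a surjection $\St^*\mm E(2)\to H^*R$. Since
$\St^*$ is free over $E(2)$, the source has the same Poincar\'e series,
and the map is an isomorphism.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\begin{proof}
Take $o$ and $\tilde c$ from Proposition~\ref{prop:twomaps}, and let $c$ be
a lift of $\tilde c\circ o$, as provided by Proposition~\ref{prop:ko}. The
square \eqref{eq:square} then commutes up to a homotopy of $\Einf$-maps.
To make it commute strictly, choose cofibrant and fibrant models for which
$\iota$ is a fibration, and change $c$ by lifting this homotopy.

\medskip\noindent
i) The assertions about $o$ and $\tilde c$ are part of
Proposition~\ref{prop:twomaps}. The assertion about $c$ follows, since
$\iota c=\tilde co$ and $\iota$ is injective on rational homotopy.

\medskip\noindent
ii) Proposition~\ref{prop:cohomology} and \eqref{eq:known} identify the
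four modules. Each is generated by its nonzero class in degree $0$. The
maps in \eqref{eq:square} are unital, so they preserve these classes and
induce the canonical projections.

\medskip\noindent
iii) In $\pi_*R$ we have $v_1=A$ and $v_2=B$ by
Lemma~\ref{lem:hazewinkel}. The logarithm of $z+z'-\beta zz'$ is
$z+\beta z^2/2+\cdots$, so $v_1=\beta$ in $\pi_*ku$. Now apply i).

\medskip\noindent
iv) As $\tilde c(B)=0$, the $R$-module map $\tilde c$ extends over the
cofiber $R/B$ of $v_2\co\Sigma^6R\to R$. On homotopy groups the extension
is the isomorphism $\mb Z_{(2)}[A]\to\mb Z_{(2)}[\beta]$, so it is an
equivalence.
\end{proof}

\begin{rmk}
In \cite{LN14} the modular meaning of the maps is also recorded on
$K^\vee_0$, where they classify the curves of part i) together with
trivializations of their formal groups. This description follows from
part i). For each of the four spectra $Z$, the ring $K^\vee_0Z$ is
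torsion-free and $2$-adically complete, and the elements with a nonzero
multiple in the image of $K_*\otimes\pi_*Z$ are dense in it. For $\tmf$
this is the description by divided congruences \cite{Lau}. For the other
three it holds because the uncompleted $K$-homology is even and
torsion-free. A $K_*$-linear map between these completed homology groups
is therefore determined by its values on the Hurewicz image. There the
induced maps and the classifying maps agree, as both are given by
evaluation of modular forms.
\end{rmk}

\end{document}
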